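\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bs}{\mathsf{B}}
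\newcommand{\mk}{\mathfrak{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\widehat{\rho}_n}
\newcommand{\hx}{\widehat{\xi}_n}

\title{Optimal Moments and Berry--Esseen Bounds\\ for Rank Estimators in Sensitivity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sobol' index of a pair $(X,Y)$,
$$\rho=\frac{\Var(\E[Y\mid X])}{\Var(Y)}\ ,$$
can be estimated from one sample by comparing outputs at neighboring inputs. Chhaibi, Gamboa and Pellegrini proved that the rank estimator has Gaussian fluctuations when $Y$ is bounded and $X$ is a scalar without atoms.

We allow $X$ to have any law on $\R^d$. For $0<\rho<1$, we show that the fluctuations are Gaussian at scale $n^{-1/2}$ if and only if $\E Y^4<\infty$. For standardized $Y$, we bound their Kolmogorov distance to the normal law by
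$$\frac{C_d\ \E|Y|^6}{(1-\rho)^3\sqrt n}\ ,$$
with no regularity assumption. The rate and both exponents are optimal. For the rank estimator, we also find exactly when the bias is negligible. The rate $n^{-1/2}$ is obtained as well for the coefficients of Chatterjee and Azadkia--Chatterjee, whenever $Y$ is not a function of $X$. The bounds come from an extension of the Berry--Esseen theorem, with its classical moment condition, to nearest-neighbor functionals of independent points.
\end{abstract}

\medskip
\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

{\bf Historical context.}
Global sensitivity analysis asks how much of the variability of an output $Y$ is due to an input $X$. The Sobol' index answers in terms of the conditional mean. The Cram\'er--von Mises index of Dette, Siburg and Stoimenov \cite{DSS} answers in terms of the conditional distribution function. Both contain the square of a conditional expectation, so a direct estimate needs two outputs drawn at the same input. This is what Pick-Freeze designs provide.

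With an ordinary sample, one uses instead the output at a neighboring input. The device is classical for residual variances \cite{DSGW}. Chatterjee \cite{Cha21} applied it to the Cram\'er--von Mises index with the right neighbor on the line, and Azadkia and Chatterjee \cite{AC} with the Euclidean nearest neighbor. Gamboa, Gremaud, Klein and Lagnoux \cite{GGKL} introduced the corresponding rank estimator of the Sobol' index. In general these statistics are not asymptotically linear, so their limit theory does not reduce to that of independent sums.

\medskip
{\bf Literature review.}
For the Sobol' rank estimator, the central limit theorem of \cite{GGKL} assumes a smooth and bounded model. Klein and Rochet \cite{KR} computed the asymptotic variance of the main term under Lipschitz conditions. Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} proved asymptotic normality for a related two-sample estimator in $\R^d$. The closest work is that of Chhaibi, Gamboa and Pellegrini \cite[Theorem 2.1]{CGP}. By martingale methods, they removed all smoothness assumptions and identified the bias and the variance, for bounded $Y$ and scalar $X$ without atoms. Their theorem gives no rate. For the Pick-Freeze estimator, which is a smooth function of i.i.d.\ means, the rate $n^{-1/2}$ is known under six moments \cite{GJKLP}.

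For the Cram\'er--von Mises index, asymptotic normality under dependence is due to Lin and Han \cite{LH} for continuous laws, and to Kroll \cite{Kro} for arbitrary laws with scalar input. Explicit variances appear in \cite{CGP,GHL,DH}. The error bounds we know of for Chatterjee's coefficient concern independence \cite{LSX} or laws close to it \cite{ADN}.

Rates for general nearest-neighbor statistics go back to Chatterjee \cite[Theorem 3.4]{Cha08} in Wasserstein distance, and to Lachi\`eze-Rey and Peccati \cite{LP} in Kolmogorov distance. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} reach the rate $n^{-1/2}$ under geometric conditions on the law and more than four moments of the summands. In our problem, this would mean more than eight moments of $Y$. Three moments of the summands are known to suffice when the dependency graph is deterministic \cite{CS}.

\medskip
{\bf Our contribution.}
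We strengthen \cite[Theorem 2.1]{CGP} in four ways.
\begin{itemize}[itemsep=0pt]
\item The input may have any law in any dimension. This covers the closed Sobol' index of any group of variables, an extension proposed in \cite{CGP}.
\item Boundedness is replaced by $\E Y^4<\infty$, which we prove necessary when $0<\rho<1$.
\item The limit theorem becomes a Berry--Esseen inequality of optimal order, with a constant depending only on the dimension.
\item For the rank estimator, bounded $2$-variation is replaced by a necessary and sufficient regularity condition for a negligible bias.
\end{itemize}
We also prove a Berry--Esseen inequality for the Cram\'er--von Mises estimators, ties included. The common tool is Theorem \ref{thm:local}, a normal approximation bound for local functionals under the moment condition of the classical theory.

\medskip
{\bf Organization of the paper.}
The results are stated in Section \ref{sec:main}. Section \ref{sec:decomp} studies sums along the neighbor graph and decomposes the Sobol' statistic. Section \ref{sec:cons} treats consistency and bias. Section \ref{sec:local} proves the general bound and can be read on its own. Sections \ref{sec:sobol} and \ref{sec:cvm} treat the fluctuations of the two estimators. The appendix verifies the one geometric property that we use.

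\section{Main results}\label{sec:main}

\subsection{Definitions and prerequisites}

Let $(X_i,Y_i)_{i\ge1}$ be i.i.d.\ copies of a pair $(X,Y)\in\R^d\times\R$. To settle ties, let $(U_i)_{i\ge 1}$ be i.i.d.\ uniform on $[0,1]$ and independent of the sample. Write $Z_i=(X_i,U_i,Y_i)$, let $\mu$ be its law, and let $\Fc_0$ be the $\sigma$-field generated by all the $(X_i,U_i)$. The sample size is $n\ge4$, and $\Phi$ is the standard normal distribution function.

\paragraph{Neighbor rules.} The neighbor $N(i)$ of $i\in\{1,\dots,n\}$ is chosen by one of two rules.
\begin{itemize}[itemsep=0pt]
\item \emph{Rank rule} ($d=1$). Sort the $X_i$, using the $U_i$ in case of ties. Then $N(i)$ is the successor of $i$, and the last index is followed by the first.
\item \emph{Euclidean rule} ($d\ge1$). The index $N(i)$ minimizes $\|X_j-X_i\|$ over $j\neq i$. Among the minimizers, it minimizes $|U_j-U_i|$.
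\end{itemize}
Statements apply to both rules unless one is named. The letters $c,C,C'$ denote positive constants that depend only on $d$, unless stated otherwise.

\subsection{The Sobol' estimator}

Let $0<\Var Y<\infty$. The index and its estimator are invariant under affine changes of $Y$, so we assume $\E Y=0$ and $\E Y^2=1$. Set $m_q:=\E|Y|^q$ and
$$\varphi(X):=\E[Y\mid X]\ ,\qquad \eps:=Y-\varphi(X)\ ,\qquad v(X):=\E[\eps^2\mid X]\ .$$
Thus $\rho=1-\E v(X)$. With $\bar Y$ the sample mean, the estimator is
\begin{equation}\label{eq:est}
\hr:=1-\frac{A_n}{B_n}\ ,\qquad A_n:=\frac12\sum_{i=1}^n(Y_i-Y_{N(i)})^2\ ,\qquad B_n:=\sum_{i=1}^n(Y_i-\bar Y)^2\ .
\end{equation}
Estimators are given an arbitrary value when their denominator vanishes. Under the rank rule, $N$ is a permutation. Hence $\hr=(\sum_iY_iY_{N(i)}-n\bar Y^2)/B_n$, which is exactly the estimator of \cite{GGKL,CGP}.

We center and scale with
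$$\rho_n:=1-\frac{\E A_n}{n}\ ,\qquad \sigma_n^2:=\frac1n\Var\Big(A_n-(1-\rho_n)\sum_{i=1}^nY_i^2\Big)\ ,$$
and we measure the error of the normal approximation by
$$\Kc_n:=\sup_{x\in\R}\Big|\P\big(\sqrt n\,(\hr-\rho_n)\le\sigma_nx\big)-\Phi(x)\Big|\ .$$
As in \cite{CGP}, let $\Delta_n:=\E[(\varphi(X_1)-\varphi(X_{N(1)}))^2]$. Under the rank rule, $\rho_n=\rho-\Delta_n/2$. Finally, for $d=1$, view $\phi:=\varphi\circ F_X^{-1}$ as a function on $\R/\Z$, where $F_X^{-1}$ is the quantile function. Its modulus of continuity in $L^2$ is
$$\omega(h):=\sup_{0\le x\le h}\|\phi(\cdot+x)-\phi\|_{L^2(\R/\Z)}\ .$$

\begin{theorem}[Main Theorem]\label{thm:sobol}
Let $(X,Y)$ have any law on $\R^d\times\R$ with $\E Y=0$ and $\E Y^2=1$.
\begin{enumerate}[label=(\roman*)]
\item (Consistency) We have $\rho_n\to\rho$, and $\hr\to\rho$ almost surely.

\item (Fluctuations) If $0<\rho<1$, the following are equivalent:
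\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\E Y^4<\infty$;
\item $(\sigma_n)$ is bounded and $\Kc_n\to0$;
\item $\sqrt n\,(\hr-c_n)$ is tight for some real sequence $(c_n)$.
\end{enumerate}
Moreover, (a) implies (b) when $\rho=0$. Under the rank rule and for every $\rho\in[0,1]$, (a) implies
\begin{equation}\label{eq:clt}
\sqrt n\Big(\hr-\rho+\frac{\Delta_n}2\Big)\xrightarrow{\ \mathcal L\ }\Nc(0,\sigma^2)\ ,
\end{equation}
where
$$\sigma^2:=\E[\psi^2]+\E[v(X)^2]\ ,\qquad \psi:=\eps^2-(1-\rho)Y^2\ .$$

\item (Berry--Esseen bound) If $\rho<1$, $2<p\le3$ and $m_{2p}<\infty$, then for all $n\ge4$,
\begin{equation}\label{eq:BE}
\Kc_n\le\frac{C\,m_{2p}}{\sigma_n^{p}\,n^{p/2-1}}\le\frac{C'\,m_{2p}}{(1-\rho)^p\,n^{p/2-1}}\ .
\end{equation}

\item (Bias) Under the rank rule and for $0<\rho<1$, the sequence $\sqrt n\,(\hr-\rho)$ converges in law to a centered Gaussian if and only if $\E Y^4<\infty$ and $\omega(h)=o(h^{1/4})$ as $h\to0$.
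\end{enumerate}
\end{theorem}

For $p=3$, none of the three exponents in the last bound of \eqref{eq:BE} can be improved.

\begin{proposition}[Optimality]\label{prop:opt}
Consider the rank rule.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $Y$ is a symmetric sign independent of $X$, then $\liminf_n\sqrt n\,\Kc_n>0$.
\item If $\Kc_n\le C\,m_6^{a}\,(1-\rho)^{-b}\,n^{-1/2}$ for all $n$ and all laws with $\rho<1$ and $m_6<\infty$, then $a\ge1$ and $b\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}[Sketch of proof of Theorem \ref{thm:sobol}]
The event $\{\hr\le1-t\}$ is essentially $\{tB_n-A_n\le0\}$, so it suffices to study a standardized linear combination $W$ of $A_n$ and $B_n$. Stein's method bounds the error by a sum over small clusters of neighboring points. Each term involves the probability that the cluster occurs and that $W$ falls in a short interval. Separating these two events by H\"older's inequality would lose the optimal rate.

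A cluster occurs only if some ball, of expected occupancy $\ell$, is nearly empty. We freeze the cluster and replace this constraint by an exponential tilt of small strength $\vartheta$, under which the points stay independent. The tilt gains a factor $e^{-c\vartheta\ell}$, while it can reduce the variance of $W$ only by a factor of order $e^{C\vartheta^2\ell}$. The short interval is then controlled by the very inequality being proved, applied to the tilted law. This gives a contraction for the best constant.

For the necessity of four moments, we resample about $\sqrt n$ points from a perturbed law and compute the resulting shift. Tightness bounds this shift, which forces $\psi\in L^2$. A symmetrization forces $v(X)\in L^2$. Together, these two facts give $Y\in L^4$.
\end{proof}

\subsection{Cram\'er--von Mises case}

Here $Y$ is any non-constant real variable, with law $\P_Y$. Let $G(t):=\P(Y\ge t)$ and $G_X(t):=\P(Y\ge t\mid X)$. The index is
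$$\xi:=1-\frac{a}{\int G(1-G)\,d\P_Y}\ ,\qquad a:=\int\E\big[G_X(t)(1-G_X(t))\big]\,d\P_Y(t)\ .$$
One has $a>0$ exactly when $Y$ is not a function of $X$ \cite{Cha21,AC}. With $R_i:=\#\{j:Y_j\le Y_i\}$ and $L_i:=\#\{j:Y_j\ge Y_i\}$, set
$$\hx:=1-\frac{A_n'}{B_n'}\ ,\qquad A_n':=\frac1n\sum_{i=1}^n(R_i-R_{N(i)})_+\ ,\qquad B_n':=\frac1{n^2}\sum_{i=1}^nL_i(n-L_i)\ .$$
Under the Euclidean rule, this is the coefficient of \cite{AC}, with our convention for ties among neighbors. Under the rank rule, it is the coefficient of \cite{Cha21} with one extra term that closes the cycle. Put
$$\xi_n:=1-\frac{\E A_n'}{\E B_n'}\ ,\qquad \varsigma_n^2:=\frac{n\Var\big(A_n'-(1-\xi_n)B_n'\big)}{(\E B_n')^2}\ .$$
If $Y$ has no atoms, then $B_n'$ is deterministic. In that case $\xi_n=\E\hx$, $\varsigma_n^2=n\Var\hx$ and $a=(1-\xi)/6$.

\begin{theorem}\label{thm:cvm}
Let $(X,Y)$ have any law on $\R^d\times\R$ such that $Y$ is not a function of $X$. Then $\xi_n\to\xi$, and for all $n\ge4$,
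$$\sup_{x\in\R}\Big|\P\big(\sqrt n\,(\hx-\xi_n)\le\varsigma_nx\big)-\Phi(x)\Big|\le\frac{C}{a^{9/2}\sqrt n}\ .$$
Under the rank rule, the same bound holds with Chatterjee's original coefficient in place of $\hx$. The rate $n^{-1/2}$ cannot be improved in general.
\end{theorem}

\subsection{Local functionals}\label{sub:local}

Let $\Zc$ be a measurable space and let $\delta:\Zc\times\Zc\to\R^2$ be measurable, with $\R^2$ ordered lexicographically. We think of $\delta$ as a distance, although it need not be symmetric. Define the balls
$$\Bs(z,z'):=\{z''\in\Zc:\delta(z,z'')\le\delta(z,z')\}\ .$$
We say that $\delta$ has the \emph{Stone property}, with integer constant $\kappa$, if for every finite measure $\Lambda$, every $z\in\Zc$ and every $t\ge0$,
\begin{equation}\label{eq:stone}
\Lambda\big\{z':\Lambda\Bs(z,z')\wedge\Lambda\Bs(z',z)\le t\big\}\le\kappa t\ .
\end{equation}
Both neighbor rules minimize such a $\delta$, with $\kappa$ depending only on $d$; see Appendix \ref{app:stone}.

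Fix an integer $r\ge1$ and a configuration $\bz=(z_1,\dots,z_n)$. The undirected graph $\mathcal G_r(\bz)$ joins $i\ne j$ if one of the balls $\Bs(z_i,z_j)$, $\Bs(z_j,z_i)$ contains $z_l$ for fewer than $r$ indices $l\notin\{i,j\}$. Without ties, this is the usual $r$-nearest-neighbor graph. By \eqref{eq:stone} for the counting measure of $\bz$, its degrees are at most $\kappa(r+1)$. We write $\dist$ for its graph distance.

Let $F$ be a measurable real function, defined on configurations of $n$ points and on those obtained by deleting one or two indices. With superscripts denoting deletion, set
$$D_jF(\bz):=F(\bz)-F(\bz^{-j})\ ,\qquad D_{jk}F(\bz):=F(\bz)-F(\bz^{-j})-F(\bz^{-k})+F(\bz^{-j,-k})\ .$$
We call $F$ \emph{$r$-local at $\bz$ with envelope} $g:\Zc\to[0,\infty)$ if
\begin{align}
|D_jF(\bz)|&\le\max\{g(z_i):\dist(i,j)\le r\}&&\text{for all } j\ ,\label{eq:L1}\\
|D_{jk}F(\bz)|&\le\big(g(z_j)+g(z_k)\big)/n&&\text{whenever }\dist(j,k)>r\ .\label{eq:L2}
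\end{align}
The weak long-range interaction in \eqref{eq:L2} accommodates ranks and sample means.

\begin{theorem}\label{thm:local}
Assume the Stone property. Let $\bZ=(Z_1,\dots,Z_n)$ have independent coordinates in $\Zc$, with arbitrary and possibly different laws. Suppose that $F$ is almost surely $r$-local at $\bZ$ with envelope $g$, that $\E g(Z_i)^2<\infty$ for all $i$, and that $s^2:=\Var F(\bZ)>0$. Then, with $\mk(x):=x^2\wedge x^3$,
$$\sup_{x\in\R}\Big|\P\Big(\frac{F(\bZ)-\E F(\bZ)}s\le x\Big)-\Phi(x)\Big|\le C(\kappa,r)\sum_{i=1}^n\E\,\mk\Big(\frac{g(Z_i)}s\Big)\ .$$
\end{theorem}

For a sum of centered independent variables, this is the classical inequality that contains both the Lindeberg theorem and the Berry--Esseen theorem.

\subsection{Further remarks}

\paragraph{On the asymptotic variance.}
For bounded $Y$ and atomless $X$, the number $\sigma^2$ is the variance of \cite{CGP} in another form. The function $-\psi$ is the efficient influence function of $\rho$ (see \cite{DH}). The excess term $\E[v(X)^2]$ was identified in \cite{KR} under Lipschitz assumptions. The Euclidean rule adds two terms, given in \eqref{eq:var}.

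\paragraph{On the endpoints.}
The equivalence in (ii) fails at both endpoints under the rank rule. If $Y$ is independent of $X$, then $\sum_iY_iY_{N(i)}$ has mean $0$ and variance $n$, so two moments give tightness. If $Y=X$, then $A_n\le(\max_i Y_i-\min_i Y_i)^2$, so tails of order $t^{-4}$ give tightness.

\paragraph{On vector outputs.}
Boundedness can also be dropped from \cite[Theorem 2.2]{CGP}. Consider the rank rule and standardized outputs $Y^1,\dots,Y^q$ with four moments. Apply Theorem \ref{thm:local} to linear combinations of the leading terms in \eqref{eq:lin}, whose covariances are read from \eqref{eq:decomp}. This gives \eqref{eq:clt} jointly, with covariances $\E[\psi^k\psi^l]+\E[\Cov(Y^k,Y^l\mid X)^2]$.

\paragraph{Open directions.}
We do not claim that the exponent $9/2$ in Theorem \ref{thm:cvm} is optimal. When $Y$ is a function of $X$, the limit in \eqref{eq:clt} is degenerate, and we do not identify the finer fluctuations. Finally, under the Euclidean rule the bias $\rho_n-\rho$ can dominate $n^{-1/2}$, and we do not correct it; see \cite{DH} for other estimators designed to do so.

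\section{Edge sums and a decomposition of the Sobol' statistic}\label{sec:decomp}

We return to the two neighbor rules. Let $N_1(i)=N(i)$ and $N_2(i)$ be the first and second neighbors of $i$, and let $\iota_i:=\#\{j:N(j)=i\}$. Samples from laws absolutely continuous with respect to $\mu$ almost surely have no ties for $\delta$. We consider only such configurations. Recall that the degrees of $\mathcal G_2$ are at most $3\kappa$.

\begin{lemma}[Edge sums]\label{lem:edge}
Let $H:=\sum_ih(Z_i,Z_{N(i)})$. Then
\begin{equation}\label{eq:DH}
D_jH=h(Z_j,Z_{N(j)})+\sum_{i:N(i)=j}\big[h(Z_i,Z_j)-h(Z_i,Z_{N_2(i)})\big]\ ,
\end{equation}
and $D_{jk}H=0$ when $\dist(j,k)>2$ in $\mathcal G_2$. Moreover,
\begin{equation}\label{eq:ES}
\Var H\le Cn\big(\E h(Z_1,Z_{N_1(1)})^2+\E h(Z_1,Z_{N_2(1)})^2\big)\ .
\end{equation}
If $|h(z,z')|\le g(z)+g(z')$, then $H$ is $2$-local with envelope $Cg$, and
$$|H|+\sum_j|D_jH|\le C\sum_ig(Z_i)\ ,\qquad \Var H\le Cn\,\E g(Z_1)^2\ .$$
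\end{lemma}

\begin{proof}
Deleting $j$ removes its own edge and redirects each edge pointing to $j$ to the second neighbor. This gives \eqref{eq:DH}. The $i$-th summand contributes to $D_{jk}H$ only if $\{j,k\}$ is $\{i,N(i)\}$ or $\{N(i),N_2(i)\}$. The other claims follow from the degree bound and the Efron--Stein inequality $\Var H\le\sum_j\E(D_jH)^2$.
\end{proof}

The next lemma is standard \cite{Sto}.

\begin{lemma}\label{lem:cont}
Let $k\in\{1,2\}$. For $f\ge0$, we have $\E f(Z_{N_k(1)})\le3\kappa\,\E f(Z_1)$. If $f(X)\in L^q$ with $1\le q<\infty$, then $f(X_{N_k(1)})-f(X_1)\to0$ in $L^q$. In particular, for integrable $f(X)$,
\begin{equation}\label{eq:indeg}
\E[(\iota_1-1)f(X_1)]=\E[f(X_{N(1)})-f(X_1)]\longrightarrow0\ .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from exchangeability and the degree bound. Since $X_{N_k(1)}\to X_1$ in probability, the second holds for bounded continuous $f$. It extends by density, thanks to the first. The identity in \eqref{eq:indeg} comes from $\sum_i\iota_if(X_i)=\sum_if(X_{N(i)})$.
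\end{proof}

This convergence has no uniform rate. To bound variances from below for every $n$, we use the following substitute.

\begin{lemma}\label{lem:pos}
For every integrable $f(X)\ge0$, we have $\E[f(X_1)f(X_{N(1)})]\ge c\,(\E f(X))^2$.
\end{lemma}

\begin{proof}
Normalize so that $\nu:=f\mu$ is a probability measure. For each $z$, the set $\Bs_z:=\{z':\mu\Bs(z,z')\le1/n\}$ is an initial segment for $\delta(z,\cdot)$. By Appendix \ref{app:stone}, $\mu(\Bs_z)=1/n$.

Draw independently $n$ points from $\mu$ and $m:=24\kappa n$ points from $\nu$. Consider a $\nu$-point at a location $z$ with $\nu(\Bs_z)\le1/(2m)$. With probability at least $\frac12\cdot\frac12$, the set $\Bs_z$ contains a $\mu$-point and no other $\nu$-point. In that case the neighbor of $z$ is a $\mu$-point. By the degree bound, at most $3\kappa n$ points have a $\mu$-point as their neighbor. Hence
$$\frac m4\,\nu\Big\{z:\nu(\Bs_z)\le\frac1{2m}\Big\}\le3\kappa n\ .$$
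The set in braces thus has $\nu$-measure at most $\frac12$, so $\int\nu(\Bs_z)\,d\nu(z)\ge1/(4m)$. Finally,
\begin{align*}
\E[f(X_1)f(X_{N(1)})]&=(n-1)\iint\big(1-\mu\Bs(z,z')\big)^{n-2}d\nu(z)\,d\nu(z')\\
&\ge\frac{(n-1)(1-1/n)^{n-2}}{4m}\ge\frac1{96e\kappa}\ .\qedhere
\end{align*}
\end{proof}

For $t\in\R$, define
$$H_t:=A_n-t\sum_iY_i^2\ ,\qquad \psi_t:=\eps^2-tY^2\ .$$
Then $H_t$ is an edge sum with envelope $C(1+|t|)y^2$. Following \cite{CGP}, we analyze it conditionally on the inputs.

\begin{proposition}[Decomposition]\label{prop:decomp}
Let $\E Y^4<\infty$, with $Y$ not necessarily standardized. Then
\begin{equation}\label{eq:decomp}
H_t=\sum_i\psi_t(Z_i)+\frac12\sum_i(\iota_i-1)\big(\eps_i^2-v(X_i)\big)-\sum_i\eps_i\eps_{N(i)}+\Rc_n\ ,\qquad\Var\Rc_n=o(n)\ .
\end{equation}
For every bounded centered function $u$ of $(X,Y)$,
\begin{equation}\label{eq:cov}
\frac1n\Cov\Big(\sum_iu(Z_i),H_t\Big)\longrightarrow\E[u\psi_t]\ .
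\end{equation}
If $Y$ is standardized, then $c(1-\rho)^2\le\sigma_n^2\le Cm_4$ for all $n$, and
\begin{equation}\label{eq:var}
\sigma_n^2=\sigma^2+\E\big[v(X_1)^2\1_{\{N(N(1))=1\}}\big]+\frac14\E\big[(\iota_1-1)^2\Var(\eps_1^2\mid X_1)\big]+o(1)\ .
\end{equation}
Both expectations in \eqref{eq:var} vanish under the rank rule.
\end{proposition}

\begin{proof}
Insert $Y=\varphi(X)+\eps$ in $A_n$. This gives \eqref{eq:decomp}, where $\Rc_n$ is the edge sum with kernel
$$\tfrac12\big(\varphi(x)-\varphi(x')\big)^2+\big(\varphi(x)-\varphi(x')\big)(\eps-\eps')+\tfrac12\big(v(x')-v(x)\big)\ .$$
We have $\varphi(X),\eps\in L^4$ and $v(X)\in L^2$. By Lemma \ref{lem:cont} and Cauchy--Schwarz, this kernel evaluated at $(Z_1,Z_{N_k(1)})$ tends to $0$ in $L^2$ for $k=1,2$. So \eqref{eq:ES} gives $\Var\Rc_n=o(n)$.

Given $\Fc_0$, the $\eps_i$ are independent and centered. Hence $\sum_i\eps_i\eps_{N(i)}$ is orthogonal to every square-integrable function of $\Fc_0$ and a single $Y_j$. Its variance is
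$$n\,\E\big[v(X_1)v(X_{N(1)})\big(1+\1_{\{N(N(1))=1\}}\big)\big]\ .$$
All the other terms of \eqref{eq:decomp}, including $\Rc_n$, are sums of such functions. Lemma \ref{lem:pos} therefore gives $\Var H_t\ge cn(\E v(X))^2$, which is the lower bound on $\sigma_n^2$. The upper bound follows from Lemma \ref{lem:edge}, which also gives $0\le1-\rho_n\le C$.

For a square-integrable function $u$ of $(X,Y)$, the covariance of $\sum_iu(Z_i)$ with the second term of \eqref{eq:decomp} is
$$\tfrac n2\,\E\big[(\iota_1-1)\Cov(u(Z_1),\eps_1^2\mid X_1)\big]\ ,$$
which is $o(n)$ by \eqref{eq:indeg}. This proves \eqref{eq:cov}. Taking $u=\psi_t$, it also shows that the variances of the first three terms add up to $\Var H_t+o(n)$. To obtain \eqref{eq:var}, take $t=1-\rho$ and note that, by Lemma \ref{lem:cont},
\begin{equation}\label{eq:mean}
\frac{\E A_n}n=\frac{\Delta_n}2+\frac12\E\big[v(X_1)+v(X_{N(1)})\big]\longrightarrow\E v(X)\ .
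\end{equation}
This last fact needs only $\E Y^2<\infty$.
\end{proof}

\section{Consistency and bias}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:sobol}(i)]
By \eqref{eq:mean}, $\rho_n\to\rho$. If $Y$ is bounded, the Doob martingale of $A_n$ has bounded increments by Lemma \ref{lem:edge}. The Azuma--Hoeffding inequality and the Borel--Cantelli lemma then give $A_n/n\to\E v(X)$ almost surely.

In general, let $Y^K:=Y\1_{\{|Y|\le K\}}$, and mark with a superscript $K$ the objects built from $Y^K$. The difference $A_n-A_n^K$ is an edge sum whose kernel is bounded in absolute value by
\begin{equation}\label{eq:trunc}
2y^2\1_{\{|y|>K\}}+2y'^2\1_{\{|y'|>K\}}\ .
\end{equation}
Hence $\limsup_n|A_n-A_n^K|/n\le C\,\E[Y^2\1_{\{|Y|>K\}}]$ almost surely. As $K\to\infty$, this bound tends to $0$ and $\E v^K(X)\to\E v(X)$. Since $B_n/n\to1$ almost surely, the claim follows.
\end{proof}

\begin{lemma}\label{lem:bias}
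Under the rank rule, $c\,\omega(1/n)^2\le\Delta_n\le C\,\omega(1/n)^2$.
\end{lemma}

\begin{proof}
Represent the inputs by uniform points on $\R/\Z$, as in Appendix \ref{app:stone}. The gap $T$ from the point labelled $1$ to its successor is independent of that point and has density $(n-1)(1-x)^{n-2}$. Thus $\Delta_n=\E b(T)^2$, where $b(x):=\|\phi(\cdot+x)-\phi\|_2$.

By the triangle inequality, $b(T)\le(1+nT)\,\omega(1/n)$, which gives the upper bound. Also $b(h)\le b(x)+b(x+h)$. For $h\le1/n$, square this and average over $x\in[0,1/n]$ to get $\omega(1/n)^2\le4n\int_0^{2/n}b(x)^2dx$. The density of $T$ is at least $cn$ on $[0,2/n]$, which gives the lower bound.
\end{proof}

\section{Proof of the bound for local functionals (Theorem \ref{thm:local})}\label{sec:local}

In this section, constants depend only on $\kappa$ and $r$. Let $\mu_i$ be the law of $Z_i$. Changing the coordinates one at a time and using \eqref{eq:L1} shows that $F(\bZ)\in L^2$. We scale so that $s=1$, and we set
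$$W:=F(\bZ)-\E F(\bZ)\ ,\qquad L:=\sum_i\E\,\mk(g(Z_i))\ ,\qquad\Kc:=\sup_x|\P(W\le x)-\Phi(x)|\ .$$
Take independent \emph{rows} $\zeta_i=(Z_i,Z_i',Z_i'',Z_i''')$, each made of four independent points with law $\mu_i$. Let $\gamma_i$ be the largest value of $g$ on row $i$. A \emph{recombination} is a configuration formed by a deterministic choice of one entry in each row. It has the law of $\bZ$, so $F$ is almost surely local at it.

\subsection{Reduction to a sum over trees}

{\bf Step 1: Stein's equation.}
Let $f_x$ be the bounded solution of $f_x'(w)-wf_x(w)=\1_{\{w\le x\}}-\Phi(x)$. By \cite[Lemma 2.3]{CGS}, $|f_x|\le1$, and $w\mapsto wf_x(w)$ is increasing with total increase at most $1$. Hence $f_x'$ is bounded and has total variation at most $2$. Let $\nu$ be its variation measure.

Fix $\alpha\in(0,1]$. Let $\Upsilon$ be an independent uniform variable on $[0,1]$, and put $f(w):=\E f_x(w+\alpha\Upsilon)$. Then
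$$\P(W+\alpha\Upsilon\le x)-\Phi(x)=\E[f'(W)-Wf(W)]-\alpha\,\E[\Upsilon f_x(W+\alpha\Upsilon)]\ ,$$
and consequently
\begin{equation}\label{eq:stein}
\Kc\le2\alpha+\sup_x\big|\E[Wf(W)-f'(W)]\big|\ .
\end{equation}
Up to a constant, $f'$ is a signed mixture of the ramps $w\mapsto\P(w+\alpha\Upsilon>y)$. Therefore, if $|w'-w|\le2m$,
\begin{equation}\label{eq:ramp}
|f'(w')-f'(w)|\le2\Big(1\wedge\frac m\alpha\Big)\int\1_{\{|w-y|\le\alpha+2m\}}\,d\nu(y)\ .
\end{equation}

\medskip
{\bf Step 2: Two covariance expansions.}
Consider a function $P$ of $n$ independent variables, together with an independent copy of these variables. Let $P^j$ and $P^{[j]}$ be its values when variable $j$, respectively variables $1,\dots,j$, are replaced by their copies. We use the identity behind \cite{Cha08,LP}:
\begin{equation}\label{eq:covid}
\Cov(P,Q)=\frac12\sum_{j=1}^n\E\big[(P-P^j)(Q^{[j-1]}-Q^{[j]})\big]\ .
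\end{equation}
To prove it, telescope $\E[P(Q-Q^{[n]})]$ and exchange variable $j$ with its copy in the $j$-th term. It holds if $P,Q\in L^2$, and also if $P$ is bounded and $Q\in L^1$.

First use the copies $Z_i'$, and set $\Gamma_j:=\frac12(W-W^j)(W^{[j-1]}-W^{[j]})$. Then $\sum_j\E\Gamma_j=1$, and
\begin{align}
\E[Wf(W)-f'(W)]={}&\frac12\sum_j\E\Big[\big(f(W)-f(W^j)-f'(W)(W-W^j)\big)(W^{[j-1]}-W^{[j]})\Big]\nonumber\\
&+\sum_j\Cov(f'(W),\Gamma_j)\ .\label{eq:exp1}
\end{align}
Next regard $f'(W)$ and $\Gamma_j$ as functions of the pairs $(Z_k,Z_k')$, with copies $(Z_k'',Z_k''')$. Let $\widetilde W^k$ be the value of $W$ when $Z_k$ is replaced by $Z_k''$. By \eqref{eq:covid} again,
\begin{equation}\label{eq:exp2}
\Cov(f'(W),\Gamma_j)=\frac12\sum_k\E\Big[\big(f'(W)-f'(\widetilde W^k)\big)\big(\Gamma_j^{[k-1]}-\Gamma_j^{[k]}\big)\Big]\ .
\end{equation}

Fix $j$ and $k$, possibly equal. At most $14$ recombinations occur in $W$, $\widetilde W^k$, $\Gamma_j$, $\Gamma_j^{[k-1]}$ and $\Gamma_j^{[k]}$. Let $\mathcal G_{jk}$ be the union of their graphs $\mathcal G_r$. Write $j\leftrightarrow k$ if $j$ and $k$ are within distance $r$ in $\mathcal G_{jk}$. Let $M_{jk}$ be the largest $\gamma_i$ over the indices $i$ within distance $r$ of $\{j,k\}$ in $\mathcal G_{jk}$.

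If two of these recombinations differ only in row $j$, or only in row $k$, then their values of $F$ differ by at most $2M_{jk}$, by \eqref{eq:L1}. This bounds $W-\widetilde W^k$, and both factors of each of $\Gamma_j$, $\Gamma_j^{[k-1]}$, $\Gamma_j^{[k]}$.

Suppose that $j\not\leftrightarrow k$. From $\Gamma_j^{[k-1]}$ to $\Gamma_j^{[k]}$, each factor changes by a mixed second difference of $F$ in rows $j$ and $k$. This difference is an alternating sum of four values of $D_{jk}F$, because the terms with a deleted point cancel. By \eqref{eq:L2}, it is at most $8M_{jk}/n$ in absolute value. In all cases,
$$\big|\Gamma_j^{[k-1]}-\Gamma_j^{[k]}\big|\le CM_{jk}^2\big(\1_{\{j\leftrightarrow k\}}+1/n\big)\ .$$
Define the nondecreasing functions
$$\Psi(m):=m^2\Big(1\wedge\frac m\alpha\Big)\ ,\qquad\Theta_y(m):=\Psi(m)\,\1_{\{|W-y|\le\alpha+2m\}}\ .$$
We combine \eqref{eq:stein}, \eqref{eq:ramp}, \eqref{eq:exp1} and \eqref{eq:exp2}. By the mean value theorem, the first sum in \eqref{eq:exp1} obeys the same bound as the terms $k=j$. We obtain
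\begin{equation}\label{eq:pairs}
\Kc\le2\alpha+C\sup_y\sum_{j,k}\E\Big[\Theta_y(M_{jk})\big(\1_{\{j\leftrightarrow k\}}+1/n\big)\Big]\ .
\end{equation}

\medskip
{\bf Step 3: Trees.}
Let $\tau$ range over the trees with at most $2r+1$ vertices, taken in $\{1,\dots,n\}$. Single vertices are allowed. Put $\gamma_\tau:=\max_{i\in\tau}\gamma_i$.

The graph $\mathcal G_{jk}$ always contains such a tree, passing through $j$ or $k$, with $\gamma_\tau\ge M_{jk}$. If $j\leftrightarrow k$, the tree can be chosen to pass through both. A given tree contains both $j$ and $k$ for at most $C$ pairs $(j,k)$, and one of them for at most $Cn$ pairs. So \eqref{eq:pairs} gives
\begin{equation}\label{eq:trees}
\Kc\le2\alpha+C\sum_\tau\ \sup_{y,j,k}\ \E\big[\Theta_y(\gamma_\tau)\1_{\{\tau\subset\mathcal G_{jk}\}}\big]\ .
\end{equation}

Let $\Lambda:=\sum_i\mu_i$. For two rows, let $\lambda(\zeta,\zeta')$ be the minimum of $\Lambda\Bs(z,z')\wedge\Lambda\Bs(z',z)$ over the entries $z$ of $\zeta$ and $z'$ of $\zeta'$. Let $\lambda_\tau$ be the maximum of $\lambda(\zeta_i,\zeta_{i'})$ over the edges $\{i,i'\}$ of $\tau$, or $0$ if there is no edge. We claim that
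\begin{equation}\label{eq:treesum}
\sum_\tau\E\big[\mk(\gamma_\tau)\,e^{-\lambda_\tau/48}\big]\le CL\ .
\end{equation}
Indeed, with $c_0:=1/(96r)$, the exponential is at most the product of $e^{-c_0\lambda(\zeta_i,\zeta_{i'})}$ over the edges. By \eqref{eq:stone}, for any fixed row $\zeta$,
$$\sum_i\E\,e^{-c_0\lambda(\zeta,\zeta_i)}\le16\int_0^\infty c_0e^{-c_0t}\,\kappa t\,dt=\frac{16\kappa}{c_0}\ .$$
Bound $\mk(\gamma_\tau)$ by $\sum_{i\in\tau}\mk(\gamma_i)$, and root the tree at $i$. For each of the finitely many rooted shapes, integrate and sum out the leaves one after another. Each costs a factor $16\kappa/c_0$. What remains is $\sum_i\E\,\mk(\gamma_i)\le4L$.

\subsection{Tilting and the best constant}

{\bf Step 4: The tilt.}
Fix $\tau,j,k$, and condition on the rows $\zeta_\tau:=(\zeta_i)_{i\in\tau}$. Write $\P_\tau$ and $\E_\tau$ for the conditional law and expectation.

Suppose that $\tau$ has an edge, and choose one that attains $\lambda_\tau$. In each of the at most $14$ recombinations, its two endpoints define two balls. Each such ball is determined by $\zeta_\tau$ and has $\Lambda$-measure at least $\lambda_\tau$. Let $S$ count the points of that recombination that lie in the ball and come from rows outside $\tau$. This defines at most $28$ variables $S$. If the edge belongs to $\mathcal G_{jk}$, one of them is less than $r$. Under $\P_\tau$, each $S$ is a sum of independent Bernoulli variables, one for each row outside $\tau$, with mean
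$$\ell\ge\lambda_\tau-(2r+1)\ .$$
If $\tau$ has no edge, take $S=\ell=0$.

Let $\vartheta:=1/12$, and for each $S$ define
$$d\Q:=\frac{e^{-\vartheta S}}{\E_\tau e^{-\vartheta S}}\,d\P_\tau\ ,\qquad\chi:=\E_\tau\Big[\frac{d\P_\tau}{d\Q}\Big]=\E_\tau e^{-\vartheta S}\ \E_\tau e^{\vartheta S}\ .$$
From $\E_\tau e^{uS}\le\exp(\ell(e^u-1))$ we get
\begin{equation}\label{eq:gain}
\E_\tau e^{-\vartheta S}\le e^{-\vartheta\ell/2}=e^{-\ell/24}\ ,\qquad1\le\chi^{3/2}\le e^{3\vartheta^2\ell}=e^{\ell/48}\ .
\end{equation}
Since $\1_{\{S<r\}}\le e^{\vartheta r}e^{-\vartheta S}$, we have for every $b\ge0$
\begin{equation}\label{eq:tilt}
\P_\tau\big(\tau\subset\mathcal G_{jk},\ |W-y|\le b\big)\le C\max_S\ e^{-\ell/24}\,\Q(|W-y|\le b)\ .
\end{equation}

Bound the last probability by $1$ and use $\Psi\le\mk/\alpha$. Then \eqref{eq:trees} and \eqref{eq:treesum} give $\Kc\le2\alpha+CL/\alpha$. We deduce the preliminary estimate
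\begin{equation}\label{eq:crude}
\Kc\le C\sqrt L\ .
\end{equation}

\medskip
{\bf Step 5: The tilted variance.}
Let $0<\eta\le1/(16r+8)$. We claim that there is $L_0\in(0,\eta^2]$, depending only on $\eta,\kappa,r$, such that if $L\le L_0$, then almost surely on $\{\gamma_\tau\le\eta\}$,
\begin{equation}\label{eq:tiltvar}
\Var_\Q W\ge\frac1{256\chi}\ .
\end{equation}
Replace the points $Z_i$, $i\in\tau$, by fresh independent copies, one at a time. Call $W^\circ$ the resulting value of $W$. Its law under $\P_\tau$ is the unconditional law of $W$. Outside an event of $\P_\tau$-probability at most $\sum_i\P(g(Z_i)>\eta)\le L/\eta^3$, all the points involved have $g\le\eta$. In that case \eqref{eq:L1} gives $|W-W^\circ|\le2(2r+1)\eta\le\frac14$.

Since $\Phi(-\frac12)>0.3$, the estimate \eqref{eq:crude} yields, for both signs and for $L_0$ small enough,
$$\P_\tau\big(\pm W\ge\tfrac14\big)\ge0.3-C\sqrt L-L/\eta^3\ge\tfrac14\ .$$
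By Cauchy--Schwarz, $\P_\tau(E)^2\le\chi\,\Q(E)$ for every event $E$. Hence $\Q(\pm W\ge\frac14)\ge1/(16\chi)$. On one of these two events, $W$ is at distance at least $\frac14$ from its $\Q$-mean. This proves \eqref{eq:tiltvar}.

\medskip
{\bf Step 6: Contraction.}
We finish with an argument on the best constant, in the spirit of Bolthausen \cite{Bol}. Keep $\Zc,\delta,r,n$ fixed. Let $C^*$ be the supremum of $\Kc/L$ over all $(\mu_1,\dots,\mu_n,F,g)$ that satisfy the hypotheses with $s=1$.

This number is finite. Indeed, the Efron--Stein inequality and \eqref{eq:L1} give $1\le8n\sum_i\E g(Z_i)^2$. Using $x^2\le t^2+\mk(x)/t$ with $t=1/(4n)$, we find $L\ge1/(64n^2)$.

Assume $L\le L_0$ and $\gamma_\tau\le\eta$. Under $\Q$, the points $Z_1,\dots,Z_n$ are independent. Those indexed by $\tau$ are constant, and the others have laws bounded by $e^\vartheta\mu_i$. By Fubini's theorem, for almost every $\zeta_\tau$, the functional $F$ is $\Q$-almost surely local at $\bZ$. So the definition of $C^*$ applies under $\Q$, after dividing $F$ and $g$ by the $\Q$-standard deviation. With \eqref{eq:tiltvar} and $\mk(ux)\le u^3\mk(x)$ for $u\ge1$, it gives
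$$\Q(|W-y|\le b)\le C\chi^{3/2}\big(b+C^*L+C^*\gamma_\tau^3\big)\ .$$
Insert this in \eqref{eq:tilt} with $b=\alpha+2\gamma_\tau$, and use \eqref{eq:gain}. Since $\alpha\Psi(m)\le m^3$ and $m\Psi(m)\le m^3$, we obtain on $\{\gamma_\tau\le\eta\}$
$$\E_\tau\big[\Theta_y(\gamma_\tau)\1_{\{\tau\subset\mathcal G_{jk}\}}\big]\le C\,e^{-\lambda_\tau/48}\,\mk(\gamma_\tau)\Big(1+\frac{C^*L}\alpha+C^*\eta^2\Big)\ .$$
On $\{\gamma_\tau>\eta\}$ we have $\Psi(\gamma_\tau)\le\mk(\gamma_\tau)/\eta$. There, \eqref{eq:tilt} bounds the same expectation by $Ce^{-\lambda_\tau/48}\mk(\gamma_\tau)/\eta$.

Now take $\alpha=L/\eta^2$. By \eqref{eq:trees} and \eqref{eq:treesum},
$$\Kc\le C_1L\,(\eta^{-2}+\eta^2C^*)\qquad\text{if }L\le L_0\ ,$$
where $C_1$ depends only on $\kappa$ and $r$. Fix $\eta$ such that $C_1\eta^2\le\frac12$. If $L>L_0$, then trivially $\Kc\le L/L_0$. Taking the supremum gives
$$C^*\le L_0^{-1}+C_1\eta^{-2}+\tfrac12C^*\ .$$
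As $C^*$ is finite, it is bounded in terms of $\kappa$ and $r$ alone. \qed

\section{Proof of Sobol' fluctuations (Main Theorem \ref{thm:sobol})}\label{sec:sobol}

\subsection{A preliminary lemma on ratios}

We return to the i.i.d.\ sample, and write $\sd$ for the standard deviation.

\begin{lemma}\label{lem:ratio}
Let $A$ and $B$ be almost surely $2$-local with envelope $g\in L^2(\mu)$. Let $t_0\in\R$ and $b,s,\beta>0$ satisfy
$$|\E(A-t_0B)|+|\sd(A-t_0B)-s|\le\beta s\ ,\qquad\|B-b\|_2+s\le\beta b\ .$$
If $R=A/B$ on $\{B>0\}$, then
$$\sup_x\big|\P\big(b(t_0-R)\le sx\big)-\Phi(x)\big|\le C\beta+Cn\,\E\,\mk\Big(\frac{(2+|t_0|)g(Z_1)}s\Big)\ .$$
\end{lemma}

\begin{proof}
We may assume $\beta\le\frac18$. Since $\Phi(-1/(4\beta))\le C\beta$, by monotonicity it suffices to treat $|x|\le1/(4\beta)$. Let $F:=(t_0-sx/b)B-A$, which is $2$-local with envelope $(2+|t_0|)g$. On $\{B>0\}$, the event under study is $\{F\le0\}$. By Chebyshev's inequality, $\P(B\le0)\le\beta^2$.

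With $\beta_x:=\beta(1+|x|)\le\frac38$, the hypotheses give
$$|\E F+sx|\le\beta_xs\ ,\qquad|\sd F-s|\le\beta_xs\ .$$
Hence $x':=-\E F/\sd F$ satisfies $|x'-x|\le C\beta(1+|x|)^2$. Every point between $x$ and $x'$ has modulus at least $|x|/2-1$. Therefore $|\Phi(x')-\Phi(x)|\le C\beta$. Finally, Theorem \ref{thm:local} bounds $|\P(F\le0)-\Phi(x')|$.
\end{proof}

\subsection{The Berry--Esseen bound and asymptotic normality}

Assume $\rho<1$ and $m_4\le n$. Let $\theta(u):=u^2$ for $|u|\le1$, and $\theta(u):=2|u|-1$ otherwise. Set
$$B:=\sum_iY_i^2-n\,\theta\Big(\frac1n\sum_iY_i\Big)\ ,$$
where the number $n$ is kept fixed when points are deleted. Then $B=B_n$ unless $|\bar Y|>1$, which has probability at most $1/n$.

The derivative $\theta'$ is bounded by $2$ and is $2$-Lipschitz. So the differences $D_j$ and $D_{jk}$ of the last term of $B$ are bounded by $2|Y_j|$ and $2|Y_jY_k|/n$. Thus $A_n$ and $B$ are $2$-local with envelope $C(1+y^2)$. Also,
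$$\|n\theta(\bar Y)\|_2^2\le n^2\,\E\bar Y^4\le3+m_4/n\le4\ .$$
Recall that $0\le1-\rho_n\le C$ and $\sigma_n^2\le Cm_4$. Lemma \ref{lem:ratio} therefore applies with
$$t_0=1-\rho_n\ ,\qquad b=n\ ,\qquad s=\sigma_n\sqrt n\ ,\qquad\beta=C\big(s^{-1}+\sqrt{m_4/n}\big)\ .$$
It gives
\begin{equation}\label{eq:master}
\Kc_n\le C\Big[\frac1s+\sqrt{\frac{m_4}n}+n\,\E\,\mk\Big(\frac{1+Y^2}s\Big)\Big]\ .
\end{equation}
This inequality is trivial when $n<m_4<\infty$, so it holds for all $n$.

\medskip
{\bf Proof of (iii).}
Let $\mathcal E:=m_{2p}\,\sigma_n^{-p}\,n^{1-p/2}$. Since $\mk(x)\le x^p$, the last term of \eqref{eq:master} is at most $C\mathcal E$. H\"older's inequality and $m_2=1$ give $m_{2p}\ge m_4^{p-1}\ge m_4$. Together with $\sigma_n^2\le Cm_4$, this yields
$$\mathcal E\ge c\,s^{2-p}\ ,\qquad\mathcal E\ge c\,(m_4/n)^{p/2-1}\ .$$
As $0<p-2\le1$, both $1\wedge s^{-1}$ and $1\wedge\sqrt{m_4/n}$ are at most $C\mathcal E$. Since $\Kc_n\le1$, the first inequality of \eqref{eq:BE} follows. The second follows from $\sigma_n\ge c(1-\rho)$, proved in Proposition \ref{prop:decomp}.

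\medskip
{\bf Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) and of \eqref{eq:clt}.}
If $\rho<1$ and $m_4<\infty$, then $\sigma_n$ is bounded above and away from zero. The right side of \eqref{eq:master} then tends to $0$ by dominated convergence. So (a) implies (b), and clearly (b) implies (c).

Under the rank rule, $\sigma_n\to\sigma$ by \eqref{eq:var}, which gives \eqref{eq:clt} for $\rho<1$. For every $\rho$, as soon as $m_4<\infty$,
\begin{equation}\label{eq:lin}
\sqrt n\,(\hr-\rho_n)=-\frac{H_{1-\rho_n}+(1-\rho_n)\,n\bar Y^2}{B_n/\sqrt n}=-\frac{H_{1-\rho_n}}{\sqrt n}+o_\P(1)\ .
\end{equation}
The leading term is centered with variance $\sigma_n^2$. If $\rho=1$, then $\sigma_n\to\sigma=0$, so \eqref{eq:clt} holds in this case too.

\subsection{Necessity of the fourth moment}

Assume $0<\rho<1$ and (c). By consistency, $t_n:=1-c_n$ tends to $t:=1-\rho$. Put
$$F_n:=H_{t_n}=(c_n-\hr)B_n-t_n\,n\bar Y^2\ .$$
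Then $F_n/\sqrt n$ is tight. Fix $M$ such that $\P(|F_n|>M\sqrt n)\le10^{-3}$ for all $n$.

\medskip
{\bf Step 1: $v(X)\in L^2$.}
Given $\Fc_0$, draw two independent copies $Y_i^\pm$ of each output, and select one of them with an independent symmetric sign. This does not change the law of the sample. Let $b_i:=(Y_i^+-Y_i^-)/2$.

Conditionally on everything except the signs, $F_n$ is a polynomial of degree at most two in the signs. The squares of its degree-two coefficients add up to at least $\Sigma_n:=\sum_ib_i^2b_{N(i)}^2$. Bonami's inequality \cite[Chapter 9]{OD} states that such a polynomial $P$ satisfies $\E P^4\le81(\E P^2)^2$. The Paley--Zygmund inequality then gives $\P(P^2\ge\frac12\E P^2)\ge1/324$. Hence
$$\P(\Sigma_n>2M^2n)\le324\,\P(|F_n|>M\sqrt n)<\tfrac12\ .$$
Let $f_K(X_1):=\E[b_1^2\wedge K\mid X_1]$. Apply Lemmas \ref{lem:edge} and \ref{lem:cont}, with the pair $Y_i^\pm$ as output. They give
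$$\frac{\Sigma_n}n\ge\frac1n\sum_i(b_i^2\wedge K)(b_{N(i)}^2\wedge K)\xrightarrow{\ \P\ }\E f_K(X)^2\ .$$
Thus $\E f_K(X)^2\le2M^2$. As $K\to\infty$, $f_K$ increases to $v/2$, and so $\E v(X)^2\le8M^2$.

\medskip
{\bf Step 2: The effect of a perturbation.}
Let $u$ be a bounded function of $(X,Y)$ with $\E u=0$ and $\E u^2\le1$. For $n\ge4\|u\|_\infty^2$ and $w\in[0,1]$, set $\mu_w:=(1+wu/\sqrt n)\mu$. Then $\mu/2\le\mu_w\le2\mu$. Let $(Z_i,Z_i')$ be i.i.d.\ maximal couplings of $\mu_0=\mu$ and $\mu_1$. We claim that
\begin{equation}\label{eq:shift}
\frac{F_n(\bZ')-F_n(\bZ)}{\sqrt n}\xrightarrow{\ \P\ }\E[u\psi]\ .
\end{equation}

\emph{Truncation.} Let $H$ be an edge sum with $|h(z,z')|\le g(z)+g(z')$. Switch each $Z_j$ to $Z_j'$ at an independent uniform time in $[0,1]$. Given that $j$ switches at time $w$, the other points are i.i.d.\ with law $\mu_w$ at that time. Restricted to $\{Z_j\neq Z_j'\}$, the laws of $Z_j$ and $Z_j'$ are $u_-\mu/\sqrt n$ and $u_+\mu/\sqrt n$. Both are at most $2\|u\|_\infty\mu_w/\sqrt n$. By Lemma \ref{lem:edge},
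$$\E|H(\bZ')-H(\bZ)|\le\frac{4\|u\|_\infty}{\sqrt n}\int_0^1\sum_j\E_{\mu_w}|D_jH|\,dw\le C\|u\|_\infty\sqrt n\ \E g(Z_1)\ .$$
Apply this to $H=F_n-H_t^K$. By \eqref{eq:trunc}, we may take $g=3y^2\1_{\{|y|>K\}}+|t_n-t|y^2$. Moreover, $\psi_t^K\to\psi$ in $L^1$ as $K\to\infty$. It therefore suffices to prove \eqref{eq:shift} for $H:=H_t^K$, with limit $\E[u\psi_t^K]$. The implied constants below may depend on $K$ and $u$.

\emph{Variance.} Let $J:=\{i:Z_i\ne Z_i'\}$, so that $\E|J|=O(\sqrt n)$. If the triple $(i,N(i),N_2(i))$ avoids $J$ in both samples, it is the same in both. By the degree bound, this fails for at most $C|J|$ indices $i$. By \eqref{eq:DH}, we then have $D_jH(\bZ')=D_jH(\bZ)$ for all but $C|J|$ indices $j$. The Efron--Stein inequality for the pairs $(Z_j,Z_j')$ gives $\Var(H(\bZ')-H(\bZ))=O(\sqrt n)$.

\emph{Mean.} The function $q(w):=\E_{\mu_w}H$ is a polynomial. By \eqref{eq:cov}, $q'(0)/\sqrt n\to\E[u\psi_t^K]$. Since $u$ is centered,
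$$q''(w)=(n-1)\int u(z_1)u(z_2)\,D_{12}H(\bz)\ d\big(\mu^{\otimes2}\otimes\mu_w^{\otimes(n-2)}\big)(\bz)\ .$$
The integrand is bounded and vanishes unless $\dist(1,2)\le2$. Under $\mu_w^{\otimes n}$, this event has probability $O(1/n)$, by exchangeability and the degree bound. As $\mu\le2\mu_w$, we get $q''=O(1)$. Hence $q(1)-q(0)=q'(0)+O(1)$, and \eqref{eq:shift} follows.

\medskip
{\bf Step 3: $\psi\in L^2$.}
The density of $\bZ'$ with respect to $\bZ$ has second moment at most $(1+1/n)^n\le e$. By Cauchy--Schwarz,
$$\P(|F_n(\bZ')|>M\sqrt n)\le(10^{-3}e)^{1/2}<0.06\ .$$
So the left side of \eqref{eq:shift} has modulus at most $2M$ with probability at least $0.9$. Therefore $|\E[u\psi]|\le2M$ for every admissible $u$.

Let $\psi_{(K)}:=\psi\1_{\{|\psi|\le K\}}$. If it is nonzero, take $u=(\psi_{(K)}-\E\psi_{(K)})/\|\psi_{(K)}\|_2$. Since $\E\psi=0$, we obtain $\|\psi_{(K)}\|_2\le2M$. Thus $\psi\in L^2$.

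\medskip
{\bf Conclusion.}
We have $\E[\psi\mid X]=\rho\,v(X)-(1-\rho)\varphi(X)^2$. Since $\rho<1$, Steps 1 and 3 give $\varphi(X)\in L^4$. Since $\rho>0$,
$$\psi=\rho\eps^2-2(1-\rho)\varphi(X)\eps-(1-\rho)\varphi(X)^2\ge\frac\rho2\,\eps^2-\Big(1+\frac2\rho\Big)\varphi(X)^2\ .$$
Hence $\eps\in L^4$, and $Y\in L^4$. This completes the proof of (ii).

\medskip
{\bf Proof of (iv).}
Convergence in law implies tightness, hence $m_4<\infty$ by (ii). When $m_4<\infty$, \eqref{eq:clt} shows that $\sqrt n\,(\hr-\rho)$ has a centered Gaussian limit if and only if $\sqrt n\,\Delta_n\to0$. By Lemma \ref{lem:bias} and the monotonicity of $\omega$, this means $\omega(h)=o(h^{1/4})$. \qed

\subsection{Proof of Proposition \ref{prop:opt}}\label{sub:opt}

{\bf The rate.}
Let $Y$ be a symmetric sign independent of $X$, so that $\sigma_n=1$. The sum $T:=\sum_iY_iY_{N(i)}$ is centered with variance $n$. It lies in $n+4\Z$, because a cycle has an even number of sign changes. Also
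$$n\hr=\frac{T-n\bar Y^2}{1-\bar Y^2}\ .$$
For large $n$, the event $\{n\bar Y^2\le1,\ |T|\le4\sqrt n\}$ has probability at least $0.6$, and on it $n\hr\in[T-1.1,\,T+0.1]$. Thus $n\hr$ gives mass at least $0.6$ to a union of $O(\sqrt n)$ intervals of length $1.2$, spaced with period $4$. A Gaussian law whose variance tends to infinity gives this union mass at most $0.3+o(1)$, whatever its mean. On one of the intervals, the two masses therefore differ by at least $c/\sqrt n$. This proves (i).

\medskip
{\bf The exponents.}
Fix a large number $K$, let $n\to\infty$, and let $q\in[n^{-1/6},\frac14]$. Take $X$ uniform on $[0,1]$ and, before standardization,
$$Y=\operatorname{sign}(X-\tfrac12)+SR\ .$$
Here $X,S,R$ are independent and $S$ is a symmetric sign. The variable $R$ equals $\sqrt q$, except that with probability $1/n$ it equals $\sqrt M$, where $M:=Kq\sqrt n$. We call the second case an outlier. Then
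$$\Var Y\asymp1\ ,\qquad1-\rho\asymp q\ ,\qquad m_6\asymp K^3q^3\sqrt n\ .$$

The probabilities of no outlier and of exactly one outlier both tend to $1/e$. Creating a first outlier changes $H_{1-\rho_n}$ by $\rho_nM+O(\sqrt M)$, and $\rho_n\ge\frac12$ for large $n$. Conditioning on the number of outliers gives $\sigma_n\ge cM/\sqrt n=cKq$.

Given that there is no outlier,
$$A_n=nq-q\sum_iS_iS_{N(i)}+O(1)=nq\big(1+O_\P(n^{-1/2})\big)\ ,\qquad B_n=n(1+q)+O_\P(\sqrt n)\ ,$$
uniformly in $q$ and $K$. So, with probability at least $\frac14$, the variable $\sqrt n\,(\hr-\rho_n)/\sigma_n$ lies in a deterministic interval of length $C/K$. For $K$ large enough, it follows that $\Kc_n\ge\frac1{10}$ for all large $n$.

The choice $q=\frac14$ gives $m_6\asymp\sqrt n$ and forces $a\ge1$. The choice $q=n^{-1/6}$ gives $m_6\asymp1$ and forces $b\ge3$. \qed

\section{Proof of fluctuations for Cram\'er--von Mises (Theorem \ref{thm:cvm})}\label{sec:cvm}

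Set $t_0:=1-\xi_n$, $F:=A_n'-t_0B_n'$, $s:=\sd F$ and $b:=\E B_n'$.

\medskip
{\bf Step 1: Locality.}
Let $H^{(l)}$ be the edge sum with kernel $\1_{\{y'<Y_l\le y\}}$. Then
\begin{equation}\label{eq:AB}
A_n'=\frac1n\sum_lH^{(l)}=\frac1n\sum_{i,l}\1_{\{Y_{N(i)}<Y_l\le Y_i\}}\ ,\qquad B_n'=\frac1{n^2}\sum_{i,j,l}\1_{\{Y_j<Y_l\le Y_i\}}\ .
\end{equation}
We keep the prefactors fixed when points are deleted. Counting terms gives $|D_jB_n'|\le3$ and $|D_{jk}B_n'|\le6/n$. Furthermore,
$$nD_jA_n'=H^{(j)}+\sum_{l\ne j}D_jH^{(l)}\ ,\qquad nD_{jk}A_n'=D_kH^{(j)}+D_jH^{(k)}+\sum_{l\ne j,k}D_{jk}H^{(l)}\ .$$
By Lemma \ref{lem:edge}, both $A_n'$ and $B_n'$ are $2$-local with a constant envelope $C$. By the Efron--Stein inequality, their variances are at most $Cn$. The degree bound also gives
$$H^{(l)}\le\min\{L_l,\,3\kappa(n-L_l)\}\le C\,L_l(n-L_l)/n\ .$$
Thus $A_n'\le CB_n'$ and $0\le t_0\le C$.

\medskip
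{\bf Step 2: A lower bound on the variance.}
We show that
\begin{equation}\label{eq:cvmvar}
s^2\ge cna^3-C\ .
\end{equation}
Given $\Fc_0$, the outputs are independent. Let $F_{ij}$ be the component of $F$ indexed by $\{i,j\}$ in the conditional Hoeffding decomposition. Each pair has the form $\{i,N(i)\}$ at most twice, so orthogonality gives $s^2\ge\frac12\sum_i\E F_{i,N(i)}^2$.

Put $I_i(t):=\1_{\{Y_i\ge t\}}-G_{X_i}(t)$ and $\nu_n:=\frac1n\sum_l\P(Y_l\in\cdot\mid X_l)$. Fix $j=N(i)$. Only the terms of \eqref{eq:AB} that involve both $Y_i$ and $Y_j$ contribute to $F_{ij}$. A term of $A_n'$ with edge $\{i,j\}$ and $l\notin\{i,j\}$ contributes $-\frac1n\int I_iI_j\,d\P(Y_l\in\cdot\mid X_l)$, in either orientation. There remain at most $C$ terms of $A_n'$ and $Cn$ terms of $B_n'$. Hence
$$\Big|F_{ij}+\big(1+\1_{\{N(j)=i\}}\big)\int I_iI_j\,d\nu_n\Big|\le\frac Cn\ .$$

The product $I_iI_j$ is a signed sum of four monotone functions with values in $[0,1]$. Replacing $\nu_n$ by $\P_Y$ therefore changes the integral by at most four times their Kolmogorov distance. Since $\nu_n$ is the conditional mean of the empirical measure, the Jensen and Dvoretzky--Kiefer--Wolfowitz inequalities bound the mean square of this distance by $C/n$. It follows that
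$$s^2\ge\frac n4\,\E\Big(\int I_1I_{N(1)}\,d\P_Y\Big)^2-C\ .$$
The conditional covariance function of $I_i$ is
$$K_{X_i}(t,t'):=G_{X_i}(t\vee t')\big(1-G_{X_i}(t\wedge t')\big)\ge0\ .$$
With $\bar K:=\E K_X$, Lemma \ref{lem:pos} gives
$$\E\Big(\int I_1I_{N(1)}\,d\P_Y\Big)^2=\iint\E\big[K_{X_1}K_{X_{N(1)}}\big]\,d\P_Y^{\otimes2}\ge c\iint\bar K^2\,d\P_Y^{\otimes2}\ .$$

Let $k(t):=\bar K(t,t)$, so that $k\le G$ and $\int k\,d\P_Y=a$. For $t'\ge t$, we have $\bar K(t,t')\ge k(t)-\P(t\le Y<t')$. The set $\{t'\ge t:\P(t\le Y<t')\le k(t)/2\}$ is a closed interval of $\P_Y$-measure at least $k(t)/2$, even if $Y$ has atoms. By Jensen's inequality,
$$\iint\bar K^2\,d\P_Y^{\otimes2}\ge\int(k/2)^3\,d\P_Y\ge a^3/8\ .$$
This proves \eqref{eq:cvmvar}.

\medskip
{\bf Step 3: Conclusion.}
If $na^3$ is below a fixed constant, the bound of the theorem is trivial. Otherwise $s^2\ge cna^3$ by \eqref{eq:cvmvar}. The terms of $B_n'$ with distinct indices give $b\ge cn\int G(1-G)\,d\P_Y\ge cna$. So Lemma \ref{lem:ratio} applies with $\beta=C/(a\sqrt n)$. It bounds the Kolmogorov distance by
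$$\frac C{a\sqrt n}+\frac{Cn}{s^3}\le\frac C{a^{9/2}\sqrt n}\ .$$
Chatterjee's original coefficient is obtained by replacing $A_n'$ with a quantity between $A_n'-1$ and $A_n'$. Lemma \ref{lem:ratio} applies to $A_n'-1$ once $1/s$ is added to $\beta$. By monotonicity, the same bound holds for this coefficient.

Next, deleting the $n$-th point changes $N(1)$ with probability $1/(n-1)$. So, with $N(1)$ computed in a sample of size $n-1$,
$$\frac{\E A_n'}n=\int\E\big[G_{X_1}(t)\big(1-G_{X_{N(1)}}(t)\big)\big]\,d\P_Y(t)+O(1/n)\ .$$
This tends to $a$ by Lemma \ref{lem:cont}. Since $\E B_n'/n\to\int G(1-G)\,d\P_Y$, we get $\xi_n\to\xi$.

Finally, for a two-valued output under the rank rule, $\hx=\hr$. The first example of Subsection \ref{sub:opt} allows any centering, so it shows that the rate cannot be improved. \qed

\appendix

\section{On the Stone property of the two rules}\label{app:stone}

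We give the classical cone argument \cite{Sto}, in a form that allows ties. For a finite measure $\Lambda$ and a measurable map $h:\Zc\to\R^2$,
\begin{equation}\label{eq:elem}
\Lambda\big\{z':\Lambda\{h\le h(z')\}\le t\big\}\le t\ .
\end{equation}
Indeed, the set on the left is a union of nested sets $\{h\le h(z')\}$, each of measure at most $t$. The union can be taken countable, since every subset of the lexicographic plane has a countable cofinal subset. With $h=\delta(z,\cdot)$, this handles the balls $\Bs(z,z')$ in \eqref{eq:stone}. It remains to treat the balls $\Bs(z',z)$.

\medskip\noindent
{\bf Rank rule.}
For $z=(x,u,y)$, let $V(z):=F_X(x-)+u\,(F_X(x)-F_X(x-))$. The variables $V(Z_i)$ are i.i.d.\ uniform on $[0,1]$. Almost surely, they are ordered like the pairs $(X_i,U_i)$, and $X_i=F_X^{-1}(V(Z_i))$. The rank rule therefore minimizes
$$\delta(z,z'):=\big((V(z')-V(z))\bmod1,\ 0\big)\ .$$
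The ball $\Bs(z',z)$ corresponds to the closed arc from $V(z')$ to $V(z)$. It equals $\{h\le h(z')\}$ for $h=\delta(\cdot,z)$. By \eqref{eq:elem}, the Stone property holds with $\kappa=2$.

\medskip\noindent
{\bf Euclidean rule.}
Here $\delta(z,z'):=(\|x-x'\|,|u-u'|)$. Fix $z$. Partition $\{x'\ne x\}$ into $k_d$ cones with apex $x$ and angular diameter less than $\pi/3$. Split $\{x'=x\}$ according to whether $u'\ge u$ or $u'<u$.

If $z'$ and $z''$ lie in the same piece and $\delta(z,z'')\le\delta(z,z')$, then $\delta(z',z'')\le\delta(z',z)$. Hence $\Bs(z',z)$ contains the intersection of $\Bs(z,z')$ with the piece of $z'$. Applying \eqref{eq:elem} to the restriction of $\Lambda$ to each piece gives the Stone property with $\kappa=k_d+3$.

\medskip\noindent
{\bf Absence of ties.}
Under both rules and for every $z$, the law of $\delta(z,Z_1)$ has no atoms. So ties have probability zero. Applying \eqref{eq:elem} to $\pm\delta(z,\cdot)$ also shows that $\mu\Bs(z,Z_1)$ is uniform on $[0,1]$.

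\begin{thebibliography}{DGLW18}
\small

\bibitem[AC21]{AC} M.~Azadkia and S.~Chatterjee. A simple measure of conditional dependence. \emph{Ann. Statist.} 49 (2021), 3070--3102.

\bibitem[ADN21]{ADN} A.~Auddy, N.~Deb and S.~Nandy. Exact detection thresholds and minimax optimality of Chatterjee's correlation coefficient. arXiv:2104.15140.

\bibitem[Bol84]{Bol} E.~Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 379--386.

\bibitem[CGP26]{CGP} R.~Chhaibi, F.~Gamboa and C.~Pellegrini. A martingale approach to fluctuations of rank estimators in sensitivity analysis. arXiv:2603.22611.

\bibitem[CGS11]{CGS} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem[Cha08]{Cha08} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.

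\bibitem[Cha21]{Cha21} S.~Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116 (2021), 2009--2022.

\bibitem[CS04]{CS} L.~H.~Y.~Chen and Q.-M.~Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.

\bibitem[DGLW18]{DGLW} L.~Devroye, L.~Gy\"orfi, G.~Lugosi and H.~Walk. A nearest neighbor estimate of the residual variance. \emph{Electron. J. Stat.} 12 (2018), 1752--1778.

\bibitem[DH26]{DH} H.~Dette and F.~Han. Efficient estimation of measures of functional dependence. arXiv:2610.25421.

\bibitem[DSGW03]{DSGW} L.~Devroye, D.~Sch\"afer, L.~Gy\"orfi and H.~Walk. The estimation problem of minimum mean squared error. \emph{Statist. Decisions} 21 (2003), 15--28.

\bibitem[DSS13]{DSS} H.~Dette, K.~F.~Siburg and P.~A.~Stoimenov. A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40 (2013), 21--41.

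\bibitem[GGKL22]{GGKL} F.~Gamboa, P.~Gremaud, T.~Klein and A.~Lagnoux. Global sensitivity analysis: a novel generation of mighty estimators based on rank statistics. \emph{Bernoulli} 28 (2022), 2345--2374. See also arXiv:2605.23760.

\bibitem[GHL26]{GHL} M.~Gao, F.~Han and Q.~Li. Limit theorems of Azadkia--Chatterjee's conditional graph correlation. arXiv:2606.15433.

\bibitem[GJK+16]{GJKLP} F.~Gamboa, A.~Janon, T.~Klein, A.~Lagnoux and C.~Prieur. Statistical inference for Sobol pick-freeze Monte Carlo method. \emph{Statistics} 50 (2016), 881--902.

\bibitem[KR23]{KR} T.~Klein and P.~Rochet. Efficiency of the averaged rank-based estimator for first order Sobol index inference. arXiv:2306.05842.

\bibitem[Kro24]{Kro} M.~Kroll. Extension of process convergence with application to Chatterjee's rank correlation. arXiv:2408.11547.

\bibitem[LH22]{LH} Z.~Lin and F.~Han. Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.

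\bibitem[LP17]{LP} R.~Lachi\`eze-Rey and G.~Peccati. New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.} 27 (2017), 1992--2031.

\bibitem[LSX26]{LSX} S.~Liu, Q.-M.~Shao and J.~Xu. Cram\'er-type moderate deviation for double index permutation statistics. arXiv:2603.25459.

\bibitem[LSY19]{LSY} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29 (2019), 931--993.

\bibitem[O'D14]{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Sto77]{Sto} C.~J.~Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5 (1977), 595--645.

\end{thebibliography}
\end{document}
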